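# Casimir force in the $O(n\to\infty)$ model with free boundary conditions throughout the Goldstone regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Casimir force in an $O(n\to\infty)$ lattice film with free surfaces has been expanded to first order about $T=0$ and, separately, in the low-temperature tail of the critical scaling regime. The range of the first expansion has been disputed. We derive one formula that holds at every $T<T_c$, with a remainder bounded uniformly in temperature. The force equals $-k_BT\zeta(3)/(8\pi\ell^3)$ up to a relative error $O(\xi^2/L^2)$, where $\xi$ is the Josephson length plus one lattice spacing. The effective thickness $\ell$ solves an equation containing a single surface constant. This fixes the terms $L^{-4}\ln L$, $L^{-4}$, $L^{-5}\ln^2L$ and $L^{-5}\ln L$ of the force at all $T<T_c$. The same constant gives the prefactor of the in-plane mass gap. It follows that the expression of Dantchev, Bergknoff and Rudnick has relative accuracy $\delta$ down to the value $|x^*|=(3/\delta)[\ln L-(1+\delta)\ln\ln L]+O(1)$ of the scaling variable.

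---

We first recall what is known. Dantchev, Bergknoff and Rudnick (DBR) [1] considered a simple cubic film of $L$ layers with free surfaces, nearest-neighbor coupling $J$, and one mean spherical constraint per layer. This is the $n\to\infty$ limit of the $O(n)$ lattice model [2]. Put $R=\beta J$, with critical value $R_c=0.2527\ldots$, and for $T<T_c$ define

$$g=\frac1{4\pi(R-R_c)},\qquad \xi=1+g,\qquad x=-\frac Lg. \tag{1}$$

The Josephson length $g$ vanishes at $T=0$ and diverges at $T_c$. As in [1], the force per unit area is $F=f_b-\frac12(f_{L+1}-f_{L-1})$, where $f_L$ is the free energy per area and $f_b$ the bulk free energy density. First-order perturbation theory about $T=0$ gave [1, Eqs. (3.23)–(3.26)]

$$\beta F_{\rm DBR}=-\frac{\zeta(3)}{8\pi L^3}\left[1+\frac{3(\ln L+A_0)}{|x|}+O(L^{-2})\right],\qquad A_0=0.4918\ldots \tag{2}$$

Diehl *et al.* [3,4] worked instead in the scaling limit $g,L\to\infty$. They obtained the scaling function numerically, and found its $x^{-1}\ln|x|$ correction for $x\to-\infty$ from a nonlinear sigma model. Rutkevich and Diehl [5,6] added the $x^{-1}$ term by inverse scattering methods.

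In a comment [7], Diehl *et al.* argued that the perturbation theory behind (2) requires $g\ll1$. In their reply [8], DBR maintained that (2) holds whenever $|x|\gg\ln L$. They supported this with data for $50\le L\le500$ and left the exact range open. To our knowledge no formula covers the temperatures between the two limits, and neither expansion comes with an error bound.

Our result involves one property of a single surface. Let $\psi_z$ be the lowest mode of the self-consistent problem in layer $z$. We take it in the limit $L\to\infty$ and normalize it to one far from the surface, so that it is the order parameter profile of the half space. Define $D(T)$ by

$$2\sum_{z=1}^N(1-\psi_z^2)=g\,[\ln N+D(T)]+o(1),\qquad N\to\infty. \tag{3}$$

**Theorem.** *The profile $\psi$ and the constant $D(T)$ exist for every $0<T<T_c$. There is an absolute constant $C$ such that, for all these temperatures and all $L\ge C\xi$,*

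$$\beta F=-\frac{\zeta(3)}{8\pi\ell^3}\left[1+O\!\left(\frac{\xi^2}{L^2}\right)\right], \tag{4}$$

*where $\ell$ is the solution of*

$$\ell+g\,[\ln\ell+A(T)]=L,\qquad A=D-\frac{11}{6}-\frac{\zeta'(3)}{\zeta(3)}. \tag{5}$$

*The lowest eigenvalue, which is the squared in-plane mass gap, is*

$$\epsilon=\frac{e^{D-\gamma}}{4\ell}\,e^{-|x|}\left[1+O(\xi/L)\right]. \tag{6}$$

*Moreover $D=-\ln\xi+O(1)$, and*

$$D\to D_0=\gamma+\tfrac72\ln2-\tfrac12K(\tfrac12)\qquad(T\to0). \tag{7}$$

*All constants implied by $O(\cdot)$ are independent of $T$ and $L$.*

Here $\gamma$ is Euler's constant and $K(k)$ is the complete elliptic integral of the first kind with modulus $k$. The proof is in Appendices A–E.

Solving (5) with the abbreviation $Y=\ln L+A(T)$ gives

$$\beta F=-\frac{\zeta(3)}{8\pi L^3}\left[1+\frac{3Y}{|x|}+\frac{6Y^2-3Y}{x^2}+O\!\left(\frac{\xi^2}{L^2}\right)\right]. \tag{8}$$

The limit $T\to0$ provides two checks. Equation (7) gives $A\to0.4918\ldots$, which is the constant in (2), and (6) reduces to Eq. (3.18) of [1].

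Near $T_c$ we have $Y=\ln|x|+B(T)$, where $B=A+\ln g$ stays bounded. Equation (8) then has the form found in [4,5] and continues it by one order with no new constant. The table shows where each term was known.

| Term in the bracket of (8) | $T\to0$ | Scaling limit | Any $T<T_c$ |
|---|---|---|---|
| $L^{-1}\ln L$ | Ref. [1] | Ref. [4] | this work |
| $L^{-1}$ | Ref. [1] | Ref. [5] | this work |
| $L^{-2}\ln^2L$ and $L^{-2}\ln L$ | this work | this work | this work |

We can now answer the question left open in [8]. Let $E=F_{\rm DBR}/F-1$. For $g\le1$, Eqs. (2) and (8) give $E=O(1/L)$. For $g\ge1$ they give

$$E=\frac{3\ln(L/|x|)+O(1)}{|x|+3\ln|x|+O(1)}. \tag{9}$$

Fix a tolerance $\delta>0$. The equation $E=\delta$ reads $\delta|x|+3(1+\delta)\ln|x|=3\ln L+O(1)$. Its solution is, up to a bounded term,

$$|x^*|=\frac3\delta\,\bigl[\ln L-(1+\delta)\ln\ln L\bigr]. \tag{10}$$

More precisely, there is a constant $C_\delta$ such that for large $L$:

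- $|E|<\delta$ whenever $|x|>|x^*|+C_\delta$;
- $E>\delta$ whenever $C_\delta\le|x|<|x^*|-C_\delta$.

The condition $|x|\gg\ln L$ of DBR is therefore both sufficient and necessary for $E\to0$ in the Goldstone regime. For $\delta=0.05$, Eq. (10) is $60\ln L-63\ln\ln L$. This explains the form of the fit in [8], whose coefficients over one decade of $L$ are about $67$ and $194$. The objection in [7] also has a precise content. Near $T_c$, Eq. (2) has $\ln L$ where $\ln|x|$ belongs, and the prefactor of the gap in [1] is too large by a factor of order $\xi$.

The theorem also clarifies the breakdown of scaling reported in [1,8]. Equation (5) can be written as $\ell/g+\ln(\ell/g)=|x|-B(T)$. To the accuracy of (4), all curves $g^3\beta F$ collapse onto one after $|x|$ is shifted by $B(T)$. The shift is bounded near $T_c$ but diverges like $\ln g$ as $T\to0$, which is why the unshifted curves spread.

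The proof rewrites the constraints as equations for a ladder network. These equations are monotone in the logarithmic derivative of the lowest mode, so they can be compared with exact barrier solutions. The comparison controls the boundary layer even where perturbation theory fails. The concave variational principle and the idea of an effective thickness are from [3–5]. We also use Birkhoff's contraction estimate [9] and the sliding method [10].

We do not obtain $D(T)$ in closed form at intermediate temperatures, nor the coefficient of $\xi^2/L^2$. We do not prove that $B(T)$ converges at $T_c$, and the critical window $|x|=O(1)$ is outside the scope of the theorem.

## Appendix A: The film as a ladder network

Below, $c$ and $C$ are positive absolute constants that may change from line to line. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ are uniform in temperature, thickness, position and in-plane momentum. We assume that $L/\xi$ is large.

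### 1. Equations

Let $\rho$ be the distribution of $\mu=4-2\cos q_x-2\cos q_y$ over the Brillouin zone, and write $\mu=4\sinh^2(\kappa/2)$. Then $R_c=\int d\rho/(2\sinh\kappa)$, and $d\rho=[1+O(\kappa^2)]\,\kappa\,d\kappa/2\pi$ at small $\kappa$. We also put $W(\lambda)=\int d\rho/(\mu+\lambda)$.

Up to a term linear in $L$, $2\beta f_L$ is the maximum of

$$\int d\rho\,\ln\det(H+\mu)-R\,{\rm tr}H$$

over positive tridiagonal matrices $H$ with off-diagonal entries $-1$ [1,4,5]. This function is strictly concave, so the maximizer is unique and reflection symmetric. It obeys the constraints $\int d\rho\,G_{zz}=R$, where $G=(H+\mu)^{-1}$.

Let $\epsilon$ be the lowest eigenvalue of $H$ and $\psi>0$ its eigenvector. On the bond $b$ between layers $b$ and $b+1$ define

$$a_b=\ln(\psi_{b+1}/\psi_b),\qquad w_b=\psi_b\psi_{b+1}.$$

Then $H=\epsilon+K_a$, where $K_a$ has diagonal entries $e^{a_z}+e^{-a_{z-1}}$, with the missing terms omitted at the two ends. Every profile $a$ and every $\epsilon>0$ gives an allowed $H$. Hence

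$$\Phi_L=\max_{a,\epsilon}\Big\{\int d\rho\ln\det(K_a+\epsilon+\mu)-RL\epsilon-2R\sum_b(\cosh a_b-1)\Big\},$$

$$\beta F=-\tfrac14(\Phi_{L+1}-\Phi_{L-1}-2\varphi),\qquad \varphi=\int d\rho\,\kappa, \tag{A1}$$

where $\varphi$ is the bulk value of $\Phi_L/L$.

Define

$$M_b=\partial_{a_b}\ln\det=e^{a_b}G_{bb}-e^{-a_b}G_{b+1,b+1},\qquad \mathcal M_b=\int d\rho\,M_b,\qquad n_z=R-\int d\rho\,G_{zz}.$$

At the maximum $a_{L-b}=-a_b$, and the residual

$$\mathcal R_b\equiv2R\sinh a_b-\mathcal M_b=e^{a_b}n_b-e^{-a_b}n_{b+1} \tag{A2}$$

vanishes.

In what follows $\mu$ stands for $\mu+\epsilon$, also in the definition of $\kappa$. We call $\epsilon$ the *shift*. The constraints give $\epsilon\le1/R$, so $\kappa$ is bounded.

### 2. Recursion

Eliminating layers from the left gives the impedances

$$Z_1=1+\frac{2e^{a_1}}\mu,\qquad Z_{b+1}=1+\frac{2e^{a_{b+1}}}{\mu+t_b},\qquad t_b=\frac{2e^{-a_b}}{Z_b+1}. \tag{A3}$$

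A bar denotes the mirror quantity, obtained by $b\to L-b$ and $a\to-a$. Write $Z=\coth(\kappa/2)\,e^{2\eta}$. Schur complements give

$$M_b=\frac{Z_b-\bar Z_b}{Z_b+\bar Z_b}=\tanh(\eta_b-\bar\eta_b),\qquad 
\frac1{G_{zz}}=\frac{2e^{a_z}}{Z_z-1}+\frac{2e^{-a_{z-1}}}{\bar Z_{z-1}-1}-\mu. \tag{A4}$$

Thus **$M_b$ increases with every $a_j$**. It also increases when layers on the left are removed, and decreases when layers on the right are removed. Where $a=0$, each step of (A3) multiplies $y=\tanh\eta$ by $e^{-2\kappa}$.

Let $\lambda_i=\partial\eta_{i+1}/\partial\eta_i$ and $\Pi_{jb}=\prod_{i=j}^{b-1}\lambda_i$. Differentiation of (A3) gives $\partial\eta_b/\partial a_j=\Pi_{jb}$ for $j<b$, and $\partial\eta_b/\partial a_b=\frac12(1-1/Z_b)$. It also gives

$$\lambda_i^{-1}=\cosh2\kappa_i+\sinh2\kappa_i\,\cosh2(\eta_i-\eta_i^*), \tag{A5}$$

where

$$\sinh^2\kappa_i=\tfrac14\mu\,e^{a_i-a_{i+1}}\,(\mu+2e^{a_{i+1}}+2e^{-a_i}).$$

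For bounded $a$, both $\eta^*_i$ and $\kappa_i/\kappa-1$ are $O(|a_i|+|a_{i+1}|)$.

We measure distances to the surfaces by

$$d_b=\frac1{w_b}\sum_{z\le b}\psi_z^2,\qquad \bar d_b=\frac1{w_b}\sum_{z>b}\psi_z^2,\qquad d_{b+1}=e^{-a_{b+1}}(1+e^{-a_b}d_b). \tag{A6}$$

These variables will absorb all logarithms of $L$.

### 3. Estimates

Put $\underline b=\min(b,L-b)$. Call a profile *admissible* if

- $|a_b|\le1/\underline b$ for all $b$;
- the negative parts of $a_b$ for $b\le3L/4$ sum to at most $3$;
- the positive parts for $b\ge L/4$ sum to at most $3$.

We allow $L=\infty$, in which case the last condition is void. Admissibility is preserved under convex combinations and under setting entries to zero. It implies $d_b\asymp b$ for $b\le3L/4$. The following estimates hold for admissible profiles.

**(i) Decay.** By (A5), $\Pi_{jb}\le e^{-c\kappa(b-j)}$. Induction in (A3) gives $Z_i\ge1+2/(\mu d_i)$. Therefore

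$$\lambda_i\le\frac{t_i}{\mu+t_i}\le\frac{\sum_{z\le i}\psi_z^2}{\sum_{z\le i+1}\psi_z^2}.$$

Use this bound for $i<b/2$ and the exponential bound for the remaining factors. This gives $\Pi_{jb}\lesssim(j/b)\,e^{-c\kappa(b-j)}$ for $b\le3L/4$.

**(ii) Loss of memory.** A Möbius map of the positive half line whose logarithmic derivative is at most $\tau<1$ has an image of logarithmic diameter at most $4\,{\rm artanh}\,\tau$ [9]. Hence an arbitrary change of the ladder beyond distance $m$ from $b$ changes $M_b$ by $O(e^{-c\kappa m})$. If $\kappa m\ge1$, the same bound holds for $\eta_b$ and $\bar\eta_b$.

**(iii) Reflection from the surface.** Write

$$\eta_b=\tfrac12\ln\coth(\kappa d_b)+\theta_b.$$

The first term obeys (A3) exactly where $a=0$. In general $\theta_{j+1}=\lambda_j'\theta_j+S_j$. Here $\lambda'_j$ is (A5) at an intermediate value of $\eta_j$, and $S_j$ is the value of $\theta_{j+1}$ produced by $\theta_j=0$. We have

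$$2\frac{\partial S_j}{\partial a_{j+1}}=\Big(1-\frac1{Z_{j+1}}\Big)-\frac{2\kappa d_{j+1}}{\sinh2\kappa d_{j+1}}.$$

For $2\,\partial S_j/\partial a_j$, multiply the first term by $t_j/(\mu+t_j)$ and the second by $e^{-a_j}d_j/(1+e^{-a_j}d_j)$. Both derivatives are bounded.

For $j\le3L/4$, the quantity $1/Z_{j+1}$ and the difference of the two multipliers are $O(\kappa^2j)$. With $\sigma(s)=1-2s/\sinh2s$ we obtain

$$S_j=\tfrac12(a_j+a_{j+1})\,\sigma(\kappa d_j)+O\big((|a_j|+|a_{j+1}|)\kappa^2j\big). \tag{A7}$$

Likewise $\theta_1=O(|a_1|\kappa^2)$. Summation gives

$$|\theta_b|\lesssim\sum_{j\le b}|a_j|\min(1,\kappa^2j^2)\,e^{-c\kappa(b-j)}, \tag{A8}$$

where the minimum is replaced by $1$ for $j>3L/4$.

**(iv) Linear response.** The kernel $\mathcal C_{bj}=\partial\mathcal M_b/\partial a_j$ is symmetric. Its integrand is

$$(1-M_b^2)\,\Pi_{jb}\quad(j<b),\qquad (1-M_b^2)\Big(1-\frac1{2Z_b}-\frac1{2\bar Z_b}\Big)\quad(j=b). \tag{A9}$$

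In the bulk, at zero shift, it equals $\mathcal C^0_{b-j}$, where

$$\mathcal C^0_s=\int d\rho\,e^{-2\kappa|s|}=\frac1{8\pi s^2}+O(s^{-4})\quad(s\ne0),\qquad \sum_s\mathcal C_s^0=2R_c.$$

We claim that at zero shift

$$\sum_j|\mathcal C_{bj}-\mathcal C^0_{b-j}|\lesssim\frac1{\underline b},\qquad 
\mathcal C_{bj}\lesssim\frac j{b^3}\quad\Big(j\le\tfrac23b,\ b\le\tfrac34L\Big). \tag{A10}$$

The second bound follows from (i). For the first, the ranges $\kappa\underline b\le1$ and $|j-b|>\underline b/2$ each contribute $O(1/\underline b)$ by (i).

In the remaining range, (i) and (ii) give $|\eta|,|\bar\eta|\lesssim1/(\kappa\underline b)$. By (A5), $-\ln\lambda_i=2\kappa[1+O(\underline b^{-1}+(\kappa\underline b)^{-2})]$, and so

$$|\Pi_{jb}-e^{-2\kappa(b-j)}|\lesssim\big[\underline b^{-1}+(\kappa\underline b)^{-2}\big]\,e^{-c\kappa(b-j)}. \tag{A11}$$

Also $M_b^2\lesssim(\kappa\underline b)^{-2}$, and $1/Z_b$ differs from its bulk value by $O(1/\underline b)$. Summing over $j$ and integrating over $\kappa\ge1/\underline b$ proves (A10).

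**(v) Local inversion.** The operator $\mathcal B=2R-\mathcal C^0$ acts on $\mathbb Z$ as

$$(\mathcal Be)_j=\frac{e_j}{2\pi g}+\sum_{s\ne0}\mathcal C^0_s\,(e_j-e_{j+s}).$$

On a bounded function that is smooth on the scale $m$, the sum is $O(1/m)$. Suppose that $|e|\le E_0$ everywhere, and that $|\mathcal Be|\le E_1$ within distance $m$ of $b$. Then

$$|e_b|\lesssim g\,(E_1+E_0/m). \tag{A12}$$

To see this, take a smooth $\upsilon$ with values in $[0,1]$, with $\upsilon(0)=0$ and $\upsilon=1$ outside $(-1,1)$. Since $\mathcal C^0_s>0$, the maximum principle bounds $\pm e_j$ by $E_0\,\upsilon((j-b)/m)+Cg(E_1+E_0/m)$.

## Appendix B: Barriers and a first bound on the gap

### 1. A family of barriers

Start from any profile $a$ and any shift for which $n_z\ge0$. Let $\phi_{z+1}-\phi_z=1/w_z$, so that $\psi\phi$ is the second zero-energy solution of $K_a$ in the interior. Let $z_0$ be the first layer where $\phi>0$.

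Delete the layers $z<z_0$, and raise the diagonal entry at $z_0$ so that $\psi\phi$ is annihilated there as well. The result is a ladder with profile

$$e^{\tilde a_b}=e^{a_b}\Big(1+\frac1{w_b\phi_b}\Big).$$

We put $\tilde a_b=+\infty$ for $b<z_0$. As the additive constant in $\phi$ increases, $\tilde a$ decreases continuously. Its residual satisfies

$$\tilde{\mathcal R}_b\ge\mathcal R_b+\frac{n_b}{\psi_b^2\,\phi_b}. \tag{B1}$$

Indeed, $G_{zz}-\tilde G_{zz}$ is a nonnegative multiple of $v_z^2$, where $v$ solves $(K_a+\mu)v=0$ with the right-hand boundary condition. The ratio $v_z/\psi_z$ is nonincreasing. Hence $\tilde n-n$ contributes a nonnegative amount to (A2), and

$$\tilde{\mathcal R}_b\ge e^{\tilde a_b}n_b-e^{-\tilde a_b}n_{b+1},$$

which implies (B1).

### 2. The solution is admissible

Apply the construction to the bulk profile $\psi=1$, with the shift of the film. Here $\mathcal R=0$, $n\ge R-R_c>0$ and $\phi_z=z-s$, so $\tilde{\mathcal R}_b>0$.

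Lower $s$ from $L$ to $0$. Suppose that $\tilde a$ first touches the film profile at some bond $b$. Monotonicity gives $\mathcal M_b\le\tilde{\mathcal M}_b$ there, and hence $0=\mathcal R_b\ge\tilde{\mathcal R}_b>0$. So there is no contact. With reflection symmetry,

$$-\ln\Big(1+\frac1{L-b}\Big)\le a_b\le\ln\Big(1+\frac1b\Big).$$

The film profile is therefore admissible.

### 3. The shift is small

Average the constraint over the middle third of the film. For $\kappa L\le1$, (A8) gives $\theta=O(1)$, and so $G_{zz}\lesssim1/(\kappa^2L)$.

For $\kappa L\ge1$, (A4), (ii) and (A11) give

$$2\sinh\kappa\;G_{zz}=1+\sum_{|s|\le L/6}k_s\,a_{z+s}+O\big((\kappa L)^{-2}\big),$$

where $k_s$ is the bulk linear response and $|k_s|\lesssim e^{-c\kappa|s|}$. Reflection symmetry makes $k$ odd about $s=-\frac12$. The average of the linear term therefore reduces to end contributions, which are also $O((\kappa L)^{-2})$.

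Integration over $\mu$ yields

$$R\le R_c+\frac CL\Big[1+\ln^+\frac1{\epsilon L^2}\Big],$$

and consequently

$$\epsilon\le L^{-2}e^{-c|x|}. \tag{B2}$$

Changing a small shift by $\epsilon'$ changes $\mathcal M_b$ by $O(\epsilon')$. This holds because $|M_b|\le1$, the density of $\rho$ is smooth on $[0,2]$, and $\partial_\mu M_b$ is bounded for $\mu\ge1$. In Appendix C we set the shift to zero unless stated otherwise. By (B2) this costs $O(g/L^3)$ in (A2).

## Appendix C: The profile

For $b\le L/2$, let $I$ and $I'$ be the windows $|j-b|\le b/2$ and $|j-b|\le b/4$. Let $\chi$ be a cutoff that is smooth on the scale $b$, equals one on $I'$, and vanishes outside $I$. A superscript $I$ denotes restriction to $I$.

The windows degenerate for bounded $b$. In that case $|a_b|\lesssim g$ follows from $2R|\sinh a_b|\le1$, and each later estimate is implied by the earlier ones.

### 1. Decay and asymptotic form

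Put $a^{\rm out}=a-a^I$. Integrating (A10) along the segment from $a^{\rm out}$ to $a$ turns (A2) into

$$(\mathcal B\sinh a^I)_j=\mathcal M_j[a^{\rm out}]+O\Big(\frac{\max_I|a|}{b}+\epsilon\Big),\qquad j\in I'. \tag{C1}$$

By (ii), the right side is $O(b^{-2})$. Then (A12) gives

$$|a_b|\lesssim g/\underline b^{\,2}. \tag{C2}$$

Insert (C2) in (A8). For $a^{\rm out}$, both $\theta$ and $\bar\theta$ are $O(g/b)$ at the ends of $I$. They decay inside $I$, so they are $O((g/b)e^{-c\kappa b})$ on $I'$.

If $\theta=\bar\theta=0$, then $M=\sinh\kappa(\bar d-d)/\sinh\kappa(d+\bar d)$. Let $\Psi$ be the digamma function and define

$$h(d,\bar d)=\int_0^\infty\frac{\sinh\kappa(\bar d-d)}{\sinh\kappa(d+\bar d)}\,\kappa\,d\kappa=\frac{p(u)}{4(d+\bar d)^2},$$

$$u=\frac d{d+\bar d},\qquad p(u)=\Psi'(u)-\Psi'(1-u).$$

For $b\ge\xi$ and $s=j-b$, the right side of (C1) is therefore

$$\frac1{2\pi}\,h(d_b^{\rm out}+s,\ \bar d_b^{\rm out}-s)+O(\xi/b^3).$$

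Subtract the corresponding smooth profile, and put $e=\sinh a^I-gh\chi$. Then $|e|\lesssim g/b^2$ everywhere, and $|\mathcal Be|\lesssim\xi/b^3$ on $I'$. The distances for $a^{\rm out}$ and for $a$ differ by a relative amount $O(g/b)$. So (A12) gives

$$a_b=g\,h(d_b,\bar d_b)+O(g\xi/b^3),\qquad \xi\le b\le L/2. \tag{C3}$$

### 2. The center of the film

Take $b=N\equiv\lfloor L/2\rfloor$ in the preceding step, and let $\chi'$ be a smooth cutoff supported in $I'$.

The Fourier symbol of $\mathcal B$ is Lipschitz, so the commutator $[\mathcal B,\chi']$ has $\ell^2$ norm $O(1/L)$. Hence $\|\mathcal B\chi'e\|_2\lesssim\xi L^{-5/2}$. The symbol is also bounded below by $c(1/g+|k|)$, and so by $c(\xi/g)|k|$. It follows that

$$\sum_j(a_{j+1}-a_j)^2\lesssim g^2/L^5$$

over a central region of width $cL$. Since $a$ is odd about the center, Hardy's inequality [11] and (C2) give

$$\sum_{1\le s\le L/4}\frac{a_{N+1-s}^2}{s^2}\lesssim\frac{g^2}{L^5}. \tag{C4}$$

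### 3. Dependence on the thickness

Let $a$ and $a'$ be the profiles of two films, in either order, the thinner of which has thickness $L$. We show that

$$|a_b-a'_b|\lesssim\frac g{L^2}\Big(1+\frac gb\Big)^2,\qquad b\le L/2. \tag{C5}$$

Evaluate both ladders at the shift $L^{-2}$. Both residuals are then $O(L^{-2})$. Let $L_1$ be the thickness of the film with profile $a$, and normalize $\psi_N=1$.

Raising the shift lowers the contribution of every mode to $G_{zz}$. Keeping only the lowest mode and using (B2), we find

$$\frac{n_z}{\psi_z^2}\ge\frac{W(\epsilon)-W(L_1^{-2})}{\sum_{z'}\psi_{z'}^2}\gtrsim\frac1g.$$

Admissibility and (C2) give $1/w_j\lesssim(1+g/j)^2$.

Now build the barrier $\tilde a$ from $a$, and increase $\phi_N$ from $0$ to $\phi^*=c'L^2/g$, where $c'$ is a small constant. We claim that $\tilde a$ never touches $a'$ on the bonds $b<N$.

- For $b\ge L/4$, the difference $\tilde a_b-a_b$ is at least $\ln(1+c/\phi^*)$. For small $c'$ this exceeds $|a'_b-a_b|$, which is $O(g/L^2)$.
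- At a first contact with $b<L/4$, monotonicity and (ii) give $\mathcal R'_b\ge\tilde{\mathcal R}_b-CL^{-2}$. By (B1), $\mathcal R_b'\ge(c/c'-C)L^{-2}$. For small $c'$ this contradicts $\mathcal R'_b=O(L^{-2})$.

Hence $a'_b-a_b\le1/(w_b\phi_b)$ wherever $\phi_b>0$, and

$$\phi_b\ge\phi^*-C(L+g^2/b).$$

For $b\ge Cg^3/L^2$ we have $\phi_b\ge\phi^*/2$. Exchanging the two films then gives (C5). For smaller $b$, (C5) follows from $|a_b-a_b'|\le2/b$.

In particular the limit $a^\infty$ exists as $L\to\infty$. It solves (A2) on the half line at zero shift, and obeys (C3) with $h=1/(4d^2)$. Combining (C5) with the bound $2/j$ gives

$$\Sigma_b\equiv\sum_{j\le b}j\,|a_j-a_j^\infty|\lesssim\frac{gb^2}{L^2}+\frac{g^3\ln|x|}{L^2}\lesssim\frac{gb^2}{L^2}+\frac{g^2}L. \tag{C6}$$

Since $|\partial d_b/\partial a_j|\lesssim j$, we also have $|d_b-d_b^\infty|\lesssim\Sigma_b$.

### 4. The effect of the far surface

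Define

$$h_1=h-\frac1{4d^2}=\frac{\Psi'(1+u)-\Psi'(1-u)}{4(d+\bar d)^2}.$$

For $\xi\le b\le L/2$ this function is $O(b/L^3)$ and smooth on the scale $L$. We show that in this range

$$a_b-a_b^\infty=g\,h_1(d_b,\bar d_b)+O\Big(\frac{g\xi}{L^2b}+\frac{g^3}{Lb^3}\Big). \tag{C7}$$

For $b\ge L/8$ this follows from (C3) and (C6). For smaller $b$, let $\hat a$ be the half-space profile that equals $a$ on the bonds $i<N$ and vanishes beyond. Split the difference of the two equations (A2) at $j\in I'$ as

$$\big(\mathcal M_j^L[a]-\mathcal M_j^\infty[\hat a]\big)+\big(\mathcal M_j^\infty[\hat a]-\mathcal M_j^\infty[a^\infty]\big).$$

By (A10) and (C5), the second bracket equals

$$\big(\mathcal C^0(a-a^\infty)^I\big)_j+O\Big(\frac g{L^2b}+\frac{\Sigma_b}{b^3}\Big).$$

The two ladders in the first bracket agree to the left of $N$, so they have the same $\Pi$ there. By (A9), (i) and (ii), their response kernels differ by $O(e^{-c\kappa L})$ before integration over $\kappa$. We may therefore set $a_i=0$ for $b/2\le i<N$ in both ladders, at a cost

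$$O\Big(L^{-2}\sum_i|a_i|\Big)=O\Big(\frac g{L^2b}\Big).$$

The integrand of the first bracket then becomes $\tanh(\eta-\bar\eta)-\tanh\eta$, where $\bar\eta$ belongs to the film. Its derivative in $\eta$ is $O(e^{-c\kappa L})$. Also $\theta=O(g/b)$ and $\bar\theta=O((g/L)e^{-c\kappa L})$. Thus the first bracket is $h_1/2\pi+O(\xi/L^2b)$.

Finally, apply (A12) to $e=(\sinh a-\sinh a^\infty)^I-gh_1\chi$, with $E_0=O(g/L^2)$. This gives (C7).

## Appendix D: The surface constant

Put $\Xi_b=b-d_b-\frac g2\ln d_b$. By (A6), the increment of $\Xi$ is an explicit function of $a_b$, $a_{b+1}$ and $d_b$. For $b\ge\xi$,

$$\Xi_{b+1}-\Xi_b=(a_b+a_{b+1})\,d_b-\frac g{2d_b}+O(g\xi/b^2). \tag{D1}$$

The derivatives of the exact increment with respect to $a_b$ and $a_{b+1}$ are $d_b+O(\xi)$. Its derivative with respect to $d_b$ is $O(g/b^2)$.

### 1. The half space

By (C3), the first two terms of (D1) cancel to within $O(g\xi/b^2)$. We may therefore define $D$ by

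$$\Xi_b^\infty=\tfrac g2(D-1)+O(g\xi/b). \tag{D2}$$

Taking $b=\lceil\xi\rceil$ shows that $D=-\ln\xi+O(1)$.

Normalize $\psi_\infty=1$. Then (C3) gives $1-w_b=g/(2d_b)+O(g\xi/b^2)$. Since $\sum_{z\le b}\psi_z^2=w_bd_b$,

$$2\sum_{z\le b}(1-\psi_z^2)=g\,(\ln d_b+D)+O(g\xi/b). \tag{D3}$$

As $d_b/b\to1$, this proves (3).

For $T\to0$, (A2) gives $a_b/g\to2\pi\int d\rho\,e^{-2\kappa b}$. The remainder in (D3) is uniform, so

$$D_0=\lim_{b\to\infty}\Big[2\pi\int d\rho\,(1-e^{-2\kappa b})\Big(\frac1\mu-\frac1{\mu+4}\Big)-\ln b\Big].$$

Now use $W(\lambda)=(4\pi)^{-1}\ln(32/\lambda)+o(1)$ as $\lambda\to0$, and $W(4)=K(\frac12)/4\pi$. These give (7).

### 2. The film

Subtract the half-space increments of $\Xi$ from those of the film. By (C5)–(C7), the difference is

$$2g\,d_b\,h_1(d_b,\bar d_b)+O\Big(\frac{g\xi}{L^2}+\frac{g^3}{Lb^2}\Big).$$

These errors sum to $O(g\xi/L)$. The initial difference at $b=\lceil\xi\rceil$ is of the same order, by (C6).

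Since $u_b-u_{b-1}=e^{-a_b}/(d_b+\bar d_b)$, the main terms form a Riemann sum for

$$\frac g2\int_0^{1/2}u\,[p(u)-u^{-2}]\,du=\frac g2\big[\Psi(\tfrac12)+1+\ln2\big]. \tag{D4}$$

The integral is elementary, because $p$ is the derivative of $\Psi(u)+\Psi(1-u)$.

Define $\ell_0=L-2(N-d_N)$, which equals $2d_N$ for even $L$. Equations (D2) and (D4) give

$$L=\ell_0+g\big[\ln\ell_0+D+\Psi(\tfrac12)\big]+O(g\xi/L). \tag{D5}$$

## Appendix E: The force and the gap

### 1. Adding or removing a layer

We now restore the shift. For even $L$ the central entry of $a$ is zero. For odd $L$ we set the two central entries to zero. By stationarity and (C4), this lowers the functional in (A1) by $O(Rg^2/L^5)=O(g\xi/L^5)$. It changes $\ell_0$ by $O(g/L)$.

Let $y=\tanh\eta$ be the amplitude at the midplane. Thus $y=y_N$ for even $L$, and $y=e^{-\kappa}y_N$ for odd $L$. Write

$$\eta=\tfrac12\ln\coth(\kappa\ell_0/2)+\theta.$$

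The transfer matrix of a bond with $a=0$ has eigenvalues $e^{\pm\kappa}$. Adding or removing one such bond at the center therefore multiplies the determinant by

$$e^{\pm\kappa}\,\frac{1-e^{\mp2\kappa}y^2}{1-y^2}=e^{\pm\kappa}\big[1+(1-e^{\mp2\kappa})\sinh^2\eta\big].$$

Use the resulting profiles, with the same $\epsilon$, as trial states for thickness $L\pm1$. The explicit terms in $\epsilon$ combine to $O(\epsilon/g+\epsilon^{3/2})$, which is $O(g^2/L^5)$ by (B2). Hence, up to $O(\xi^2/L^5)$,

$$\mathcal I_+(L)\le\Phi_{L+1}-\Phi_L-\varphi\le\mathcal I_-(L+1), \tag{E1}$$

where

$$\mathcal I_\pm=\pm\int d\rho\,\ln\big[1+(1-e^{\mp2\kappa})\sinh^2\eta\big].$$

We expand $\mathcal I_\pm$ in $\theta$, which is $O(g/L)$ by (A8). The interval $\kappa<\sqrt\epsilon$ removed by the shift contributes $O(\epsilon/L)$, which is negligible.

At $\theta=0$,

$$\mathcal I_\pm=\frac{\zeta(3)}{4\pi(\ell_0\pm\frac12)^3}+O(L^{-5}).$$

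The term linear in $\theta$ is

$$\int d\rho\,\frac{2\kappa\,\theta}{\sinh\kappa\ell_0}\,\big[1+O(\kappa+1/L)\big]. \tag{E2}$$

The remainder is bounded by $C\int d\rho\,(\kappa+1/L)\,\theta^2$. By (A8),

$$|\theta|\lesssim\frac gL\,e^{-c\kappa L}+\sum_{s\le L/4}|a_{N+1-s}|\,e^{-c\kappa s}. \tag{E3}$$

Hilbert's inequality [11] gives

$$\sum_{s,s'}\frac{|a_{N+1-s}\,a_{N+1-s'}|}{(s+s')^3}\lesssim\sum_s\frac{a_{N+1-s}^2}{s^2}.$$

By (C4), the remainder is therefore $O(g^2/L^5)$.

### 2. The linear term

For $j\le N$, Eqs. (C2) and (C3) give

$$a_j=\frac{g\,p(d_j/\ell_0)}{4\ell_0^2}+O(g\xi/j^3),\qquad d_{j+1}-d_j=1+O\big(\min(1,g/j)\big).$$

From (A8), $|\theta_j|\lesssim\min(1,\ g/j,\ g\kappa^2j)$. From (A5), the factor $\lambda'_j$ in (iii) differs from $\sinh2\kappa d_j/\sinh2\kappa d_{j+1}$ by $O(g(1+\kappa j)/j^2)$. Together with (A7), these give

$$\theta_{j+1}=\frac{\sinh2\kappa d_j}{\sinh2\kappa d_{j+1}}\,\theta_j+\frac{g\,p(d_j/\ell_0)}{4\ell_0^2}\,\sigma(\kappa d_j)+O\Big(g\xi\kappa^2\,\frac{1+\kappa j}j\Big).$$

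Multiply by $\sinh2\kappa d_{j+1}$, sum over $j$, and replace the sum by an integral over $d$. The replacement produces errors of the size already displayed.

Each error enters with the weight $\sinh2\kappa d_{j+1}/\sinh2\kappa d_N\lesssim j/L$. This cancels the factor $1/j$, so no logarithm arises. With $k=\kappa\ell_0$,

$$\theta=\frac g{4\ell_0\sinh k}\int_0^{1/2}p(u)\,(\sinh2ku-2ku)\,du+O\big(g\xi\kappa^2(1+\kappa L)\big).$$

Substitution in (E2) gives

$$\mathcal I_\pm=\frac{\zeta(3)}{4\pi}\Big[\frac1{(\ell_0\pm\frac12)^3}+\frac{\alpha g}{\ell_0^4}\Big]+O\Big(\frac{\xi^2}{L^5}\Big),\qquad 
\alpha=\frac1{\zeta(3)}\int_0^{1/2}p(u)\,Q(u)\,du. \tag{E4}$$

Expanding $1/\sinh^2k$ in exponentials, we find

$$Q(u)=\int_0^\infty\frac{k^2(\sinh2ku-2ku)}{\sinh^2k}\,dk=-\frac p2-\frac{up'}4-3\zeta(3)\,u.$$

To evaluate $\alpha$, note that $p=u^{-2}-4\zeta(3)u+O(u^3)$ and $p(\frac12)=0$. As $v\to0$,

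$$\int_v^{1/2}up\,du=\Psi(\tfrac12)+1-\ln v+o(1),$$

$$\int_v^{1/2}p^2\,du=\frac1{3v^3}+8\zeta(3)\ln v+4\zeta(3)+8\zeta'(3)+o(1). \tag{E5}$$

The second formula comes from the Fourier series of the Hurwitz zeta function. Parseval's identity gives, for $s<\frac12$,

$$\int_0^{1/2}[\zeta(s,u)-\zeta(s,1-u)]^2\,du=2\pi\cot\frac{\pi s}2\;\frac{\Gamma(2s-1)\,\zeta(2s-1)}{\Gamma(s)^2}.$$

Continue both sides to $s=2$, treating the terms $u^{-2s}$ and $-4s\zeta(s+1)u^{1-s}$ of the integrand explicitly on $(0,v)$. The poles $8\zeta(3)/(s-2)$ cancel, and the finite parts give (E5).

One integration by parts now yields

$$\int_v^{1/2}pQ\,du=-\frac38\int_v^{1/2}p^2\,du+\frac{v\,p(v)^2}8-3\zeta(3)\int_v^{1/2}up\,du.$$

The divergent terms cancel, leaving

$$\alpha=-\frac{11}2-3\Psi(\tfrac12)-3\,\frac{\zeta'(3)}{\zeta(3)}.$$

Comparison of (D5) with (5) shows that $\ell=\ell_0-\alpha g/3+O(g\xi/L)$. Thus (E4) becomes

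$$\mathcal I_\pm=\frac{\zeta(3)}{4\pi(\ell\pm\frac12)^3}+O(\xi^2/L^5).$$

Equation (5) also gives $\ell(L+1)=\ell(L)+1+O(g/L)$. The two bounds in (E1) therefore agree to within $O(\xi^2/L^5)$. Adding (E1) for $L$ and for $L-1$, and using (A1), proves (4).

### 3. The gap

We use the constraint in a central layer. By (A4),

$$G_{zz}=\frac{\coth(\kappa\ell_0/2)}{2\sinh\kappa}\,\big[1+O(|\theta|+g/L^2)\big]+O\Big(\frac\kappa{\sinh\kappa\ell_0}\Big).$$

The last term accounts for the half-layer offset from the midplane when $L$ is even.

For $\kappa L\le1$ we use $|\theta|\lesssim g\kappa^2L$. For $\kappa L\ge1$ we use (E3), together with the bound $\sum_s|a_{N+1-s}|/s\lesssim g/L^2$, which follows from (C4) by the Cauchy–Schwarz inequality. All the errors then integrate to $O(\xi/L^2)$. Hence

$$\frac1{4\pi g}=\frac1{2\pi}\int_{\sqrt\epsilon}^\infty\frac{d\kappa}{e^{\kappa\ell_0}-1}+O\Big(\frac\xi{L^2}\Big)=-\frac{\ln(\epsilon\ell_0^2)}{4\pi\ell_0}+O\Big(\frac\xi{L^2}\Big).$$

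Insert (D5) and $\Psi(\frac12)=-\gamma-2\ln2$. This gives (6) and completes the proof of the theorem.

## References

[1] D. Dantchev, J. Bergknoff, and J. Rudnick, Phys. Rev. E **89**, 042116 (2014); arXiv:1210.1452.

[2] H. J. F. Knops, J. Math. Phys. **14**, 1918 (1973).

[3] H. W. Diehl, D. Grüneberg, M. Hasenbusch, A. Hucht, S. B. Rutkevich, and F. M. Schmidt, EPL **100**, 10004 (2012).

[4] H. W. Diehl, D. Grüneberg, M. Hasenbusch, A. Hucht, S. B. Rutkevich, and F. M. Schmidt, Phys. Rev. E **89**, 062123 (2014).

[5] S. B. Rutkevich and H. W. Diehl, Phys. Rev. E **91**, 062114 (2015); arXiv:1503.01263.

[6] H. W. Diehl and S. B. Rutkevich, Theor. Math. Phys. **190**, 279 (2017); arXiv:1512.05892.

[7] H. W. Diehl, D. Grüneberg, M. Hasenbusch, A. Hucht, S. B. Rutkevich, and F. M. Schmidt, *Comment on "Casimir force in the $O(n\to\infty)$ model with free boundary conditions"*, arXiv:1405.5787.

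[8] D. Dantchev, J. Bergknoff, and J. Rudnick, *Reply to Comment on "Casimir force in the $O(n\to\infty)$ model with free boundary conditions"* (2015).

[9] G. Birkhoff, Trans. Amer. Math. Soc. **85**, 219 (1957).

[10] H. Berestycki and L. Nirenberg, Bol. Soc. Brasil. Mat. **22**, 1 (1991).

[11] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities*, 2nd ed. (Cambridge University Press, Cambridge, 1952), Chap. IX.
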